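\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{dsfont}
\newtheorem{proposition}{Proposition}
\newtheorem{example}[proposition]{Example}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}

\newcommand{\II}{\mathds{I}}
\newcommand{\NN}{\mathds{N}}
\newcommand{\one}{\mathds{1}}
\newcommand{\CC}{\mathcal{C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\begin{document}

\title[Universality of imprecise copulas]{Every metrizable compact convex set is the set of true copulas in an imprecise copula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An imprecise copula $(A,B)$ is meant to stand for the set $\CC(A,B)$ of true copulas lying between $A$ and $B$. Omladi\v{c} and Stopar (Fuzzy Sets and Systems, \textbf{393} (2020), 96--112) showed that this set can be empty. In this paper we determine, up to affine homeomorphism, everything that it can be. Coherent imprecise copulas yield exactly the nonempty metrizable compact convex sets. Imprecise copulas made of finitely many rational linear pieces yield exactly the subsets of the Hilbert cube that are cut out by a computably enumerable list of rational linear inequalities. Thus the copulas in a piecewise linear imprecise copula may form a round disc or the Poulsen simplex, and they may exist without any of them being computable. It also follows that no nontrivial affine property of $\CC(A,B)$ is decidable, and that no finite list of first-order axioms singles out the imprecise copulas that contain a copula.
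\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Sklar, the dependence between two random variables is described by a copula (see the monographs \cite{DuSe,Nels}). When the dependence is only partly known, the theory of imprecise probability \cite{Wall} replaces this copula by a closed convex set of copulas. Such sets are hard to handle, so one would like to work with their pointwise bounds instead, as one does with $p$-boxes on the real line. This led to the notion of an \emph{imprecise copula} \cite{MoMiPeVi,PeViMoMi}, a pair $(A,B)$ of quasi-copulas subject to four inequalities on each rectangle. The pair represents the set
\[
\CC(A,B)=\{C\,;\ C\ \mbox{is a copula and}\ A\le C\le B\}.
\]

The basic question about this model is what kind of set it represents. Building on the defects of quasi-copulas studied in \cite{DiSaMeKl}, Omladi\v{c} and Stopar found an imprecise copula for which $\CC(A,B)$ is empty \cite[Example 18]{OmSt}. They also characterized the pairs for which this set is nonempty (\emph{avoidance of sure loss}) and those for which its bounds are exactly $A$ and $B$ (\emph{coherence}), using inequalities indexed by all finite unions of rectangles \cite[Theorems 17 and 19]{OmSt}. These criteria have since been applied to imprecise versions of Sklar's theorem \cite{OmSt2,OmSt3} and extended to semicopulas \cite{Klem}. More recently, alternating sign matrices have provided both coherent families and further examples of sure loss \cite{KoPe,KoPeSt}. As far as we know, it has remained open which convex sets occur as $\CC(A,B)$, and what is gained if the bounds $A$ and $B$ are very simple.

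We answer both questions. \emph{Every nonempty metrizable compact convex set is affinely homeomorphic to $\CC(A,B)$ for a coherent imprecise copula $(A,B)$} (Theorem \ref{thm:general}). So pointwise bounds on a bivariate copula can reproduce any closed convex set of probability measures on any compact metric space. We deduce this from our main result, Theorem \ref{thm:main}, which concerns bounds that consist of finitely many rational linear pieces. The set $\CC(A,B)$ is then described by linear inequalities that a program can list, and this turns out to be the only restriction. \emph{From any program listing rational linear inequalities on the Hilbert cube one can compute a piecewise linear imprecise copula whose copulas are in affine bijection with the solutions.} The bijection consists of evaluating the copula at a sequence of points. The case of an inconsistent list recovers the existence of the counterexample of \cite{OmSt}.

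The closest result that we know of is the theorem of De Loera and Onn \cite{DeOn} that every rational polytope is a three-way transportation polytope. The form of Theorem \ref{thm:main}, in which finite descriptions capture all computably enumerable ones, is modelled on theorems of Higman on groups \cite{Higm} and of Hochman on subshifts \cite{Hoch}. We use none of these results, but we borrow two familiar devices. One is the local description of a run of a Turing machine, as in tiling problems \cite{Berg}. The other is forcing Boolean values by linear constraints, as in \cite{DoLiRe,PrWe}. The difficulties here are that the data must be finite, that the four axioms must hold even when there is no solution, and that no freedom may be left in the copula beyond the prescribed one.

Section \ref{sec:diamonds} describes a family of copulas parametrized by two functions of one variable. In Section \ref{sec:systems} we use it to turn certain finite systems of inequalities for densities into imprecise copulas. Section \ref{sec:computation} shows that the unique solution of such a system can be the run of a Turing machine. The two theorems and their consequences are in Section \ref{sec:main}.

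\section{Copulas supported on the edges of two diamonds}\label{sec:diamonds}

We write $\II=[0,1]$ and $\NN=\{1,2,\ldots\}$. The corners of a rectangle $R$ are denoted by $\mathbf{a},\mathbf{b},\mathbf{c},\mathbf{d}$, counterclockwise from the southwest one, and $V_Q(R)=Q(\mathbf{a})+Q(\mathbf{c})-Q(\mathbf{b})-Q(\mathbf{d})$. A function $Q$ on $\II^2$ satisfies the \emph{boundary conditions} if $Q(x,0)=Q(0,x)=0$ and $Q(x,1)=Q(1,x)=x$ for all $x$. It is a \emph{copula} if moreover $V_Q(R)\ge0$ for all $R$. Following \cite{MoMiPeVi}, a pair $(A,B)$ of functions satisfying the boundary conditions is an \emph{imprecise copula} if on every rectangle
\begin{description}
  \item[(IC1)] $A(\mathbf{a})+B(\mathbf{c})-A(\mathbf{b})-A(\mathbf{d})\ge0$;
  \item[(IC2)] $B(\mathbf{a})+A(\mathbf{c})-A(\mathbf{b})-A(\mathbf{d})\ge0$;
  \item[(IC3)] $B(\mathbf{a})+B(\mathbf{c})-B(\mathbf{b})-A(\mathbf{d})\ge0$;
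  \item[(IC4)] $B(\mathbf{a})+B(\mathbf{c})-A(\mathbf{b})-B(\mathbf{d})\ge0$.
\end{description}
The set $\CC(A,B)$ is convex, and it is compact in the uniform norm. The infimum and the supremum of a nonempty set of copulas form an imprecise copula \cite[Lemma 9]{OmSt}, and the imprecise copulas obtained in this way are called \emph{coherent}.

A function is \emph{piecewise linear} if it is continuous and its domain is covered by finitely many intervals or triangles with rational vertices, on each of which it is affine with rational coefficients. We will use a standard consequence of Fourier--Motzkin elimination. If the graph of a continuous function on a square is defined from rational linear inequalities by Boolean operations and quantifiers over the reals, then the function is piecewise linear and its pieces can be computed.

In this section and the next we avoid fractions by working on $[0,3]^2$, that is, we replace each function $Q$ by $3Q(x/3,y/3)$. Consider the two diamonds
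\[
D_1=\{|x-1|+|y-1|\le1\}\quad\mbox{and}\quad D_2=\{|x-2|+|y-2|\le1\}.
\]
For $t\in\II$ the rectangles
\[
R^1_t=[1-t,1+t]\times[t,2-t]\quad\mbox{and}\quad R^2_t=[1+t,3-t]\times[2-t,2+t]
\]
are inscribed in $D_1$ and $D_2$ respectively. They share the corner $(1+t,2-t)$, which runs along the \emph{common edge} of the diamonds. To a point $(x,y)$ we assign the \emph{parameters}
\[
(t,t')=(|x-1|,\,1-|y-1|)\ \mbox{ in } D_1,\qquad (t,t')=(1-|x-2|,\,|y-2|)\ \mbox{ in } D_2.
\]
All pairs in $\II^2$ with $t\le t'$ occur in $D_1$, and all pairs with $t\ge t'$ occur in $D_2$. On the edges we have $t=t'$. A point of $D_i$ belongs to $R^i_u$ exactly when $u$ lies between its two parameters.

Let $h_1,h_2$ be Lipschitz functions on $\II$, and put $\alpha=h_1'(t)$ and $\beta=h_2'(t)$. Place the following masses at the corners of $R^1_t$ and $R^2_t$:
\begin{equation}\label{eq:masses}
\begin{array}{l|ccc}
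y=2+t & 0 & 1-\beta & \beta\\
y=2-t & \alpha & \beta-\alpha & 1-\beta\\
y=t & 1-\alpha & \alpha & 0\\ \hline
 & x=1-t & x=1+t & x=3-t
\end{array}
\end{equation}
Integration over $t\in\II$ gives a signed measure on the seven edges of the diamonds. Its margins are uniform because the rows and columns of \eqref{eq:masses} sum to $1$. Denote its distribution function by $Q[h_1,h_2]$. In particular, $Q_0=Q[0,0]$ is a piecewise linear copula.

\begin{proposition}\label{prop:diamonds}
The following statements hold.
\begin{description}
\item[(a)] At a point of $D_i$ with parameters $(t,t')$ we have $Q[h_1,h_2]=Q_0+h_i(t)-h_i(t')$. Outside the interiors of the diamonds, $Q[h_1,h_2]=Q_0$.
\item[(b)] The copulas that agree with $Q_0$ outside the interiors of the diamonds are exactly the functions $Q[h_1,h_2]$ with $0\le h_1'\le h_2'\le1$ almost everywhere. Such a copula determines $h_1$ and $h_2$ up to additive constants.
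\end{description}
\end{proposition}

\begin{proof}
Masses $1$ at $\mathbf{a},\mathbf{c}$ and $-1$ at $\mathbf{b},\mathbf{d}$ have the indicator of the half-open rectangle as their distribution function. Hence
\[
Q[h_1,h_2]-Q_0=-\int_0^1\one_{R^1_u}\,h_1'(u)\,du+\int_0^1\one_{R^2_u}\,h_2'(u)\,du,
\]
which gives \textbf{(a)} and the last claim of \textbf{(b)}. The seven variable entries of \eqref{eq:masses} belong to seven different edges. So $Q[h_1,h_2]$ is a copula if and only if $0\le\alpha\le\beta\le1$ almost everywhere.

Now let a copula $C$ agree with $Q_0$ outside the interiors of the diamonds. The corners of $R^i_t$ lie on the edges, so $V_C(R^i_t)=V_{Q_0}(R^i_t)=0$. The rectangle spanned by the center of $D_1$ and any point $(x,y)\in D_1$ is contained in some $R^1_t$, and therefore has volume zero for both copulas. It follows that $C-Q_0=p(x)+q(y)$ on $D_1$ for some Lipschitz functions $p$ and $q$. This difference vanishes on the edges, so
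\[
p(1\pm t)+q(1\pm(1-t))=0
\]
for all four choices of signs. With $h_1(t)=p(1+t)$ we obtain $p(x)=h_1(|x-1|)$ and $q(y)=-h_1(1-|y-1|)$. The same argument on $D_2$ gives $h_2$, and $C=Q[h_1,h_2]$ by \textbf{(a)}.
\end{proof}

\section{Imprecise copulas determined by systems of densities}\label{sec:systems}

By a \emph{density} we mean a bounded nonnegative measurable function $f$ on $\II$, considered up to null sets and extended by zero. Its primitive is $\widehat f(t)=\int_0^tf$. A \emph{system} consists of finitely many unknown densities, each with a prescribed rational upper bound, and finitely many constraints of the following two kinds:
\begin{description}
\item[(S1)] $f(t)\le g(t+q)$ for almost all $t\in J$;
\item[(S2)] $\widehat f(at)+ct\le\widehat g(bt)$ for all $t\in J$.
\end{description}
Here $f$ and $g$ are unknowns, possibly the same one, and $a,b,c,q$ are rational numbers with $a,b\in\II$. The set $J\subseteq\II$ is a closed interval with rational endpoints, possibly a single point, and $J+q\subseteq\II$ in \textbf{(S1)}. Two opposite constraints give an equality. In particular, taking $a$ or $b$ equal to zero in \textbf{(S2)}, we can force an unknown to be a given rational constant.

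Our aim is to convert a system into an imprecise copula. Proposition \ref{prop:diamonds} suggests how. Pointwise bounds on the diamonds can express \textbf{(S2)}, and nonnegativity of the mass on the common edge can express \textbf{(S1)}. To secure \textbf{(IC1)}--\textbf{(IC4)} we must prevent any single rectangle from detecting a conflict between the two, and for this we first pad the system.

Fix a system. Expressing the individual bounds by comparison with constant unknowns, and then scaling, we may assume that all unknowns have the bound $1$. Add an unknown $o$ and the constraint $\widehat o(1)\le0$, which is of type \textbf{(S2)}. Choose an integer $\kappa\ge1$ such that $|2c+a-b|\le\kappa$ in every constraint \textbf{(S2)}, and put $S=2\kappa+2$. For each of these constraints, including the one on $o$, introduce two new unknowns $f^*$ and $g^*$ on the longer interval $[0,S+1]$. Using constraints of the form \textbf{(S1)}, require that $f^*$ consist of $S$ consecutive copies of $o$ followed by a copy of $f$, and likewise for $g^*$. Then replace the constraint by
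\begin{equation}\label{eq:padded}
\widehat{f^*}(S+at)+ct\le\widehat{g^*}(S+bt)\quad\mbox{for all } t\in J.
\end{equation}
The copies of $o$ cancel in \eqref{eq:padded}, so the old and the new solutions are in affine bijection.

Glue the domains of all unknowns together at $0$. This gives a star $X$ with one \emph{leg} for each unknown. Its path metric $\rho$ has diameter at most $2S+2$. Tuples of densities bounded by $1$ correspond to $1$-Lipschitz functions $\psi$ on $X$ that vanish at the center, where $\psi(t)=2\widehat f(t)-t$ on the leg of $f$. In these terms \eqref{eq:padded} reads
\begin{equation}\label{eq:jump}
\psi(v)-\psi(w)\le-(2c+a-b)t,
\end{equation}
where $v$ is the point $S+at$ on the leg of $f^*$, and $w$ is the point $S+bt$ on the leg of $g^*$. We call the passage from $v$ to $w$ a \emph{jump}, and the right-hand side of \eqref{eq:jump} its \emph{cost}. The leg of $f^*$ is a \emph{source} and the leg of $g^*$ is a \emph{target}. No leg is both.

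A function on $X$ is \emph{$1$-admissible} if it is $1$-Lipschitz and vanishes at the center. It is \emph{$2$-admissible} if it also satisfies all the inequalities \eqref{eq:jump}. A \emph{route} is a finite concatenation of geodesics and jumps. Its cost is the sum of the lengths of its geodesics and the costs of its jumps. Put $d_1=\rho$, and let $d_2(v,w)$ be the infimum of the costs of the routes from $v$ to $w$.

\begin{lemma}\label{lem:routes}
For $i=1,2$ and $v,w\in X$ we have:
\begin{description}
\item[(a)] routes with at most two jumps suffice in the definition of $d_2$;
\item[(b)] $d_i(v,w)=\rho(v,w)$ if $v$ and $w$ lie on the same leg and $\rho(v,w)\le1$;
\item[(c)] $|d_i|\le\rho$, and $d_i$ is $1$-Lipschitz in each variable;
\item[(d)] a function $\psi$ vanishing at the center is $i$-admissible if and only if $\psi(v)-\psi(w)\le d_i(v,w)$ for all $v,w$, and for given $v,w$ some $i$-admissible function attains equality.
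\end{description}
\end{lemma}

\begin{proof}
Between two consecutive jumps a route travels from a target to a source through the center, and covers a distance of at least $2S$. So a route with $n\ge1$ jumps costs at least $2S(n-1)-\kappa n$. For $n\ge3$ this exceeds $2S+2$, which proves \textbf{(a)}.

Let $v$ and $w$ lie on one leg. If it is not a source, a route covers a distance of at least $S$ before its first jump. If it is not a target, it does so after its last jump. Hence a route from $v$ to $w$ with jumps costs at least $S-\kappa>1$, which proves \textbf{(b)}.

We now know that $d_i\le\rho$ and $d_i(v,v)=0$, and $d_i$ clearly satisfies the triangle inequality. These facts give \textbf{(c)}. The equivalence in \textbf{(d)} follows by adding inequalities along a route. Finally, the function $d_i(\cdot,w)$, less its value at the center, is $i$-admissible and attains equality.
\end{proof}

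\begin{lemma}\label{lem:walk}
One can construct a rational number $\Lambda>0$, two $\Lambda$-Lipschitz piecewise linear surjections $\pi_1,\pi_2:\II\to X$, and a piecewise linear function $m$ on $\II$ with $0\le m'\le2\Lambda$, such that:
\begin{description}
\item[(a)] if $\psi_i$ is $i$-admissible for $i=1,2$, then $\psi_2\circ\pi_2-\psi_1\circ\pi_1+m$ is nondecreasing if and only if $\psi_1=\psi_2$ and this function solves the system;
\item[(b)] $|d_1(\pi_1(t),\pi_1(t'))-d_2(\pi_2(t),\pi_2(t'))|\le|m(t)-m(t')|$ for all $t,t'\in\II$.
\end{description}
\end{lemma}

\begin{proof}
A \emph{link} is a pair $(\gamma_1,\gamma_2)$ of geodesics of the same length, at most $1$, each contained in one leg and traversed at constant speed. After subdividing intervals, every constraint \textbf{(S1)} says that $\psi\circ\gamma_2-\psi\circ\gamma_1$ is nondecreasing for finitely many links. To all these links add the links $(\gamma,\gamma)$, where $\gamma$ runs through the consecutive unit segments of all legs, in both directions. The functions $\psi_2\circ\gamma_2-\psi_1\circ\gamma_1$ are nondecreasing on the added links if and only if $\psi_1=\psi_2$. So they are nondecreasing on all links if and only if $\psi_1=\psi_2$ is a solution.

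Divide $\II$ into intervals of equal length $\delta$, which are alternately assigned to the links and called \emph{gaps}, beginning and ending with a link. On the interval of a link let $\pi_i$ traverse $\gamma_i$. On a gap let it move at constant speed along the geodesic to its next starting point. Put $\Lambda=(2S+2)/\delta$. Let $m(0)=0$, and let $m$ have slope $2\Lambda$ on the gaps and slope $0$ elsewhere. The function in \textbf{(a)} is automatically nondecreasing on the gaps, so \textbf{(a)} holds.

For \textbf{(b)} consider the interval between $t$ and $t'$. If it contains a whole gap, the right-hand side is at least $2(2S+2)$, and we use $|d_i|\le2S+2$. If it lies within a gap, we use $|d_i|\le\rho$ and the Lipschitz property of $\pi_i$. Otherwise it meets the interval of exactly one link. Move $t$ and $t'$ to the nearest points of that interval, and let $\lambda$ be the total distance moved. Each of the two terms on the left changes by at most $\Lambda\lambda$, and afterwards they are equal by Lemma \ref{lem:routes}\textbf{(b)}. The original right-hand side is $2\Lambda\lambda$, as required.
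\end{proof}

\begin{theorem}\label{thm:systems}
From a system one can compute a piecewise linear imprecise copula $(A,B)$ such that $\CC(A,B)$ is in affine bijection with the set of solutions. For each unknown $f$ and each nondegenerate rational interval $J\subseteq\II$ one can compute a rational point $\mathbf{p}$ and rational numbers $a\ne0$ and $b$ such that $C(\mathbf{p})=a\int_Jf+b$ under this bijection.
\end{theorem}

\begin{proof}
Put $\eta=1/(6\Lambda)$. Let $\mathcal{Q}$ be the family of all functions $Q[h_1,h_2]$ with
\begin{equation}\label{eq:h}
h_1(t)=\frac t2+\eta\,\psi_1(\pi_1(t)),\qquad h_2(t)=\frac t2+\eta\,\psi_2(\pi_2(t))+\eta\,m(t),
\end{equation}
where $\psi_i$ is $i$-admissible. This family is nonempty by Lemma \ref{lem:routes}\textbf{(d)}. Both $h_1'$ and $h_2'$ take values in $\II$, so a member of $\mathcal{Q}$ can have negative mass only on the common edge.

Let $A$ and $B$ be the pointwise minimum and maximum of $\mathcal{Q}$, and let $Q_*=Q[t/2,\,t/2+\eta m]$. Outside the interiors of the diamonds we have $A=B=Q_0$, so the boundary conditions hold. At a point of $D_i$ with parameters $(t,t')$, Proposition \ref{prop:diamonds} and Lemma \ref{lem:routes}\textbf{(d)} give
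\begin{equation}\label{eq:AB}
A=Q_*-\eta\,d_i(\pi_i(t'),\pi_i(t)),\qquad B=Q_*+\eta\,d_i(\pi_i(t),\pi_i(t')).
\end{equation}
By Lemma \ref{lem:routes}\textbf{(a)} and \textbf{(c)}, the functions $A$ and $B$ are piecewise linear and can be computed.

We claim that for every rectangle $R$ and every corner $\mathbf{x}$ of $R$, each of the values $A(\mathbf{x})$ and $B(\mathbf{x})$ is attained by some $Q\in\mathcal{Q}$ with $V_Q(R)\ge0$. This is clear if $R$ misses the common edge. Otherwise $R$ meets it in a segment $t_0\le t\le t_1$. Write $v_i=\pi_i(t_0)$ and $w_i=\pi_i(t_1)$. Then
\[
V_Q(R)\ge\eta\bigl(\psi_2(w_2)-\psi_2(v_2)+\psi_1(v_1)-\psi_1(w_1)+m(t_1)-m(t_0)\bigr).
\]
The value $Q(\mathbf{x})$ depends on at most one of the functions $\psi_1,\psi_2$. If it does not depend on $\psi_2$, choose $\psi_1$ to attain the required value, and choose $\psi_2$ with $\psi_2(w_2)-\psi_2(v_2)=d_2(w_2,v_2)$. The bracket is then at least
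\[
d_2(w_2,v_2)-d_1(w_1,v_1)+m(t_1)-m(t_0),
\]
which is nonnegative by Lemma \ref{lem:walk}\textbf{(b)}. In the other case choose $\psi_2$ to attain the value, and choose $\psi_1$ with $\psi_1(v_1)-\psi_1(w_1)=d_1(v_1,w_1)$. The bracket is at least $d_1(v_1,w_1)-d_2(v_2,w_2)+m(t_1)-m(t_0)\ge0$. This proves the claim.

Apply the claim to $A(\mathbf{a})$, $A(\mathbf{c})$, $B(\mathbf{b})$ and $B(\mathbf{d})$ in turn, and use $A\le Q\le B$ at the other three corners. This gives \textbf{(IC1)}--\textbf{(IC4)}.

Now let $C\in\CC(A,B)$. By Proposition \ref{prop:diamonds}, $C=Q[h_1,h_2]$. Put $\varphi_1=(h_1-t/2)/\eta$ and $\varphi_2=(h_2-t/2)/\eta-m$. By \eqref{eq:AB},
\[
\varphi_i(t)-\varphi_i(t')\le d_i(\pi_i(t),\pi_i(t'))\quad\mbox{for all }t,t'\in\II.
\]
In particular $\varphi_i$ is constant on the fibers of the surjection $\pi_i$. By Lemma \ref{lem:routes}\textbf{(d)}, it equals $\psi_i\circ\pi_i$ up to a constant, for a unique $i$-admissible $\psi_i$. Thus $\CC(A,B)$ is the set of copulas in $\mathcal{Q}$. A member of $\mathcal{Q}$ is a copula exactly when $h_2-h_1$ is nondecreasing, that is, by Lemma \ref{lem:walk}\textbf{(a)}, when $\psi_1=\psi_2$ is a solution. So \eqref{eq:h} gives the desired affine bijection.

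Finally, choose rational $t<t'$ which $\pi_1$ sends to the two endpoints of $J$ on the leg of $f$. A point $\mathbf{p}\in D_1$ with parameters $(t,t')$ has the last property.
\end{proof}

\section{Existence of a computation inside a system}\label{sec:computation}

We will build systems step by step, taking care that auxiliary unknowns are uniquely determined. Suppose that a system is given. We say that we can \emph{introduce} a density $g$, which may depend on the solution, if unknowns and constraints can be added so that every solution extends in exactly one way, with $g$ among the new unknowns. We can \emph{impose} a condition if unknowns and constraints can be added so that the solutions satisfying it extend in exactly one way, while the others do not extend. All constructions below are algorithmic, and suitable upper bounds for the introduced densities will be evident.

For rational $r>0$ let $(T_rf)(t)=rf(rt)$ for $t\in\II$.

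\begin{lemma}\label{lem:operations}
Let $f,g,h$ be unknowns. Then:
\begin{description}
\item[(a)] we can introduce $T_rf$;
\item[(b)] we can impose $\int f+\int g=\int h$;
\item[(c)] if $fg=0$ in every solution, we can introduce $f+g$.
\end{description}
\end{lemma}

\begin{proof}
In each case let $k$ be a new unknown. \textbf{(a):} If $r\le1$, require $\widehat k(t)=\widehat f(rt)$. If $r>1$, require $\widehat k(t/r)=\widehat f(t)$, and $k=0$ on $[1/r,1]$. \textbf{(b):} Require $k(t)=(T_2f)(t)$ and $k(t+\frac12)=(T_2g)(t)$ on $[0,\frac12]$, and $\widehat k(1)=\widehat h(1)$. \textbf{(c):} Require $k\ge f$ and $k\ge g$, which give $k\ge f+g$, and impose $\int f+\int g=\int k$.
\end{proof}

Call a set $E\subseteq\II$ a \emph{pattern} if some system has exactly one solution, and $\one_E$ and $\one_{\II\setminus E}$ are among its components. By scaling that system we can introduce any positive rational multiple of these two indicators.

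\begin{lemma}\label{lem:patterns}
The following statements hold.
\begin{description}
\item[(a)] If $E$ is a pattern and $f$ is an unknown, we can introduce $f\one_E$.
\item[(b)] The patterns form an algebra of sets that contains the rational intervals.
\item[(c)] Let $\phi(t)=p+\lambda(t-p)$, where $0<\lambda<1$ and $0\le p<b\le1$ are rational. If $E\subseteq(\phi(b),b]$ is a pattern, then so is $E'=\bigcup_{n\ge0}\phi^n(E)$.
\end{description}
\end{lemma}

\begin{proof}
\textbf{(a):} Let $c$ be the bound of $f$. Add unknowns $f_1\le c\one_E$ and $f_2\le c\one_{\II\setminus E}$, introduce their sum by Lemma \ref{lem:operations}\textbf{(c)}, and require that it equal $f$.

\textbf{(b):} Intervals are obtained by comparison with constants, and complements are immediate. For intersections use \textbf{(a)} and the identity $\one_{\II\setminus(E\cap F)}=\one_{\II\setminus E}+\one_E\one_{\II\setminus F}$.

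\textbf{(c):} Take unknowns $f,g$ bounded by $1$. Require $f=0$ outside $(p,b]$, and require $f\le\one_E$ and $g\le\one_{\II\setminus E}$ on $(\phi(b),b]$. On $(p,\phi(b)]$ require
\[
f(t)\le(T_{1/\lambda}f)\bigl(t-(1-\lambda)p\bigr)=\lambda^{-1}f(\phi^{-1}(t)),
\]
and the same for $g$. Induction over the intervals $(\phi^{n+1}(b),\phi^n(b)]$ shows that $f$ vanishes outside $E'$ and that $g$ vanishes on $E'$. Imposing $\int f+\int g=1$ therefore leaves only $f=\one_{E'}$ and $g=\one_{\II\setminus E'}$. This pair satisfies all the requirements.
\end{proof}

We now lay out a quadrant of cells inside $\II$. Put
\[
\sigma(t)=\frac t6,\qquad\tau(t)=\frac16+\frac16\Bigl(t-\frac16\Bigr),\qquad Z=\Bigl[\frac12,\frac34\Bigr].
\]
The interval $(6^{-i-1},6^{-i}]$ is called \emph{row} $i$. For a subset $P$ of row $0$ and integers $i,s\ge0$ we write
\[
P_{i,s}=\sigma^i(\tau^s(P)).
\]
This set lies in row $i$ and has measure $6^{-i-s}|P|$. Since $Z\subseteq(\tau(1),1]$, the cells $Z_{i,s}$ are pairwise disjoint. As $s$ grows they move to the left and accumulate at the left end of row $i$. We think of $i$ as a position on a tape and of $s$ as time.

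The dilations $T_r$ connect different rows. The next lemma uses primitives to connect different times as well.

\begin{lemma}\label{lem:balance}
Let $f,g$ be unknowns, let $P,P'\subseteq Z\cup\tau(Z)$ be finite unions of rational intervals, and let $j\in\{-1,0,1\}$. Then we can impose the condition
\[
\int_{P_{i,s}}f=\int_{P'_{i+j,s}}g\qquad\mbox{for all } i\ge1,\ s\ge0.
\]
\end{lemma}

\begin{proof}
After replacing $g$ by $T_{6^{-j}}g$ we may assume that $j=0$. We treat even and odd $s$ separately. Fix a parity, and let $Y^*$ denote the union of the sets $Y_{i,s}$ over all $i\ge1$ and all $s$ of that parity. Put
\[
W=\Bigl[\frac7{36},1\Bigr],\qquad G=\Bigl[\frac7{36},\frac8{36}\Bigr],\qquad H=\Bigl[\frac{35}{36},1\Bigr].
\]
The set $Z\cup\tau(Z)$ lies between $G$ and $H$. As $\tau^2(1)=41/216<7/36$, the intervals $W_{i,s}$ of our parity are pairwise disjoint. The sets $P^*,(P')^*,G^*,H^*$ are patterns by Lemma \ref{lem:patterns}, applied first with $\phi=\tau^2$ and then with $\phi=\sigma$.

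Let $c$ bound both $f$ and $g$, and introduce
\[
f_0=f\one_{P^*},\qquad g_0=g\one_{(P')^*},\qquad k=36c\,\one_{G^*},\qquad l=36c\,\one_{H^*}.
\]
By Lemma \ref{lem:operations}\textbf{(c)} we can introduce the sum of either of $f_0,g_0$ with either of $k,l$. Comparing the primitive of $f_0+l$ with that of $g_0+k$, and the primitive of $g_0+l$ with that of $f_0+k$, we impose
\begin{equation}\label{eq:balance}
|\widehat{f_0}-\widehat{g_0}|\le\widehat k-\widehat l\quad\mbox{on }\II.
\end{equation}
The right-hand side is nonnegative. It vanishes at both endpoints of each $W_{i,s}$ under consideration, and equals $6^{-i-s}c$ between $G_{i,s}$ and $H_{i,s}$. So \eqref{eq:balance} implies that $f_0$ and $g_0$ have the same integral over each $W_{i,s}$, which is the required condition. Conversely, under that condition $\widehat{f_0}-\widehat{g_0}$ vanishes except between some $G_{i,s}$ and $H_{i,s}$. There its absolute value is at most $c|W_{i,s}|\le6^{-i-s}c$, so \eqref{eq:balance} holds.
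\end{proof}

Let $\Gamma$ be a finite alphabet. An array $\omega(i,s)\in\Gamma$, indexed by $i,s\ge0$, is a \emph{computation} if $\omega(0,s)$ does not depend on $s$, the sequence $\omega(i,0)$ is eventually constant, and for some $\Phi:\Gamma^3\to\Gamma$ we have
\[
\omega(i,s+1)=\Phi\bigl(\omega(i-1,s),\omega(i,s),\omega(i+1,s)\bigr)\qquad(i\ge1,\ s\ge0).
\]
The run of a Turing machine on an initially blank tape with squares $1,2,\ldots$ is a computation. Here $\omega(i,s)$ records the symbol on square $i$ at time $s$, together with the state of the machine if the head is on that square, and $\omega(0,s)$ is an end marker.

\begin{proposition}\label{prop:computation}
For every computation $\omega$ there is a rational interval $J\subseteq Z$ of positive length such that
\[
E(\Gamma')=\bigcup\{J_{i,s}\,;\ i\ge1,\ s\ge0,\ \omega(i,s)\in\Gamma'\}
\]
is a pattern for every $\Gamma'\subseteq\Gamma$.
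\end{proposition}

\begin{proof}
Fix a small rational $\delta>0$. Choose disjoint rational intervals $J^a\subseteq Z$ of length $\delta$ for the letters $a\in\Gamma$. Choose also disjoint rational intervals $I^w\subseteq Z$ of length $\delta/6$ for the triples $w=(w_{-1},w_0,w_1)\in\Gamma^3$. For $j\in\{-1,0,1\}$ let $J^{a,j}$ be a rational subinterval of $J^a$ of length $6^{j-1}\delta$. The lengths are chosen so that
\begin{equation}\label{eq:lengths}
|I^w_{i,s}|=|J^{a,j}_{i+j,s}|=|J^a_{i,s+1}|.
\end{equation}
Let $F$ be the union of the intervals $J^{\omega(i,s)}_{i,s}$ over all $i,s\ge0$.

Take unknowns $f,g$ bounded by $1$. Require that $f$ vanish outside the intervals $J^a_{i,s}$, and that $g$ vanish outside the intervals $I^w_{i,s}$ with $i\ge1$. Require also that $f=\one_F$ on row $0$ and on the cells $Z_{i,0}$. All of this is possible by Lemma \ref{lem:patterns} and our assumptions on $\omega(0,s)$ and $\omega(i,0)$. Using Lemma \ref{lem:balance}, impose
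\begin{align}
\sum_{w:\,w_j=a}\ \int_{I^w_{i,s}}g&=\int_{J^{a,j}_{i+j,s}}f,\label{eq:read}\\
\sum_{w:\,\Phi(w)=a}\ \int_{I^w_{i,s}}g&=\int_{J^a_{i,s+1}}f\label{eq:write}
\end{align}
for all $a\in\Gamma$, $j\in\{-1,0,1\}$, $i\ge1$ and $s\ge0$. The lemma applies to \eqref{eq:write} because $J^a_{i,s+1}=(\tau(J^a))_{i,s}$.

Suppose that $f=\one_F$ on all cells of time $s$. Fix $i\ge1$, and let $w$ be the triple with $w_j=\omega(i+j,s)$. By \eqref{eq:read}, the density $g$ vanishes on $I^{w'}_{i,s}$ for all $w'\ne w$. By \eqref{eq:read} and \eqref{eq:lengths}, its integral over $I^w_{i,s}$ equals the length of that interval, so $g=1$ there. In the same way \eqref{eq:write} now forces $f=\one_F$ on $Z_{i,s+1}$. By induction on $s$ we get $f=\one_F$, and $g$ is determined too. These two densities do satisfy all the conditions, so the system has exactly one solution.

Finally, let $J\subseteq Z$ be any rational interval of length $\delta$. The set $E(\Gamma)$ is a pattern by Lemma \ref{lem:patterns}. Add an unknown $e\le\one_{E(\Gamma)}$ and impose
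\[
\int_{J_{i,s}}e=\sum_{a\in\Gamma'}\int_{J^a_{i,s}}f\qquad(i\ge1,\ s\ge0).
\]
Then $e=\one_{E(\Gamma')}$. The complement of $E(\Gamma')$ is the disjoint union of $E(\Gamma\setminus\Gamma')$ and $\II\setminus E(\Gamma)$, so its indicator can be introduced as well.
\end{proof}

\section{The main results}\label{sec:main}

By a \emph{rational inequality} we mean a nonstrict linear inequality with rational coefficients and rational constant term in finitely many of the variables $x_1,x_2,\ldots$. A subset $K$ of the Hilbert cube $\II^\NN$ is an \emph{effective convex set} if it is the solution set of a list of rational inequalities enumerated by some program. The set $K$ may be empty. By inserting trivial inequalities we may always assume that the list is infinite.

We first put such a list into a form that a Turing machine can check in single sweeps of its head.

\begin{lemma}\label{lem:normal}
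From a program for an effective convex set $K$ one can obtain a computable sequence of linear forms $\ell_k(z)=\sum_i\varepsilon_{ki}z_i$, $k\in\NN$, with the following properties. Put
\[
K'=\{z\in\II^\NN\,;\ z_i=1\mbox{ whenever }3\nmid i,\mbox{ and }\ell_k(z)\ge0\mbox{ for all }k\}.
\]
\begin{description}
\item[(a)] The map $z\mapsto(z_{6n})_{n\in\NN}$ is a bijection from $K'$ onto $K$.
\item[(b)] Each form has at most eight nonzero coefficients, all equal to $\pm1$, and occurs infinitely often in the sequence.
\item[(c)] For $z\in K'$ all partial sums $\sum_{i\le h}\varepsilon_{ki}z_i$ are nonnegative.
\end{description}
\end{lemma}

\begin{proof}
Write $z_{6n}$ for $x_n$, and use $z_3,z_9,z_{15},\ldots$ in this order as auxiliary variables. After clearing denominators and rearranging, each given inequality compares two sums whose terms are variables, ones and zeros. We may assume that both sums have the same number of terms, and that this number is a power of $2$.

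Replace each term by a new auxiliary variable which is required to equal it, writing $z_4$ for the number $1$. Then repeatedly replace pairs $u,u'$ of terms on the same side by their mean $v$, using new variables $v,v'$ and the equations $v=v'$ and $v+v'=u+u'$. Each round halves the number of terms. In the end, compare the two remaining variables. Every auxiliary variable is eventually used, is determined by $x$, and lies in $\II$. This gives \textbf{(a)}.

Each of these conditions consists of one or two inequalities $\ell\ge0$. The form $\ell$ does not involve $z_1$ or $z_2$, and has at most two coefficients $1$, at most two coefficients $-1$, and no other nonzero coefficients. Replace it by
\[
z_1+z_2+\ell(z)-z_r-z_{r+1},
\]
where $r\equiv1\pmod3$ exceeds all indices occurring in $\ell$. The value does not change, since the four added variables equal $1$. On $K'$ the partial sums with $h<r$ are nonnegative because of the first two terms, and the remaining ones equal $\ell(z)+1$ or $\ell(z)$. This gives \textbf{(c)}. Listing every form infinitely often gives \textbf{(b)}.
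\end{proof}

\begin{theorem}\label{thm:main}
Up to affine homeomorphism, the sets $\CC(A,B)$ of piecewise linear imprecise copulas $(A,B)$ are exactly the effective convex sets. More precisely, from a program for an effective convex set $K$ one can compute a piecewise linear imprecise copula $(A,B)$, together with computable sequences of rational points $\mathbf{p}_n\in\II^2$ and rational numbers $a_n\ne0$ and $b_n$, such that
\begin{equation}\label{eq:evaluation}
C\longmapsto\left(\frac{C(\mathbf{p}_n)-b_n}{a_n\log6}\right)_{n\in\NN}
\end{equation}
is an affine homeomorphism from $\CC(A,B)$ onto $K$.
\end{theorem}

\begin{proof}
First let $(A,B)$ be a piecewise linear imprecise copula. Take one variable for each rational point of $\II^2$. List the bounds given by $A$ and $B$ at these points, and the inequalities $V(R)\ge0$ for all rational rectangles. A solution is $1$-Lipschitz in each coordinate, so it extends uniquely to a member of $\CC(A,B)$. Hence $\CC(A,B)$ is affinely homeomorphic to an effective convex set.

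Now let $K$ be given, and take $\ell_k$ and $K'$ from Lemma \ref{lem:normal}. In four steps we build a system whose solutions correspond to the points of $K'$.

\emph{Step 1: the variables.} Take an unknown $u$ bounded by $1$ which vanishes on row $0$. For $r=2$ and $r=3$, impose $u=T_ru$ on the pattern $\bigcup_{i\ge0}\sigma^i\bigl((\frac16,\frac1r]\bigr)$. This says that the function $tu(t)$ has the same value at $t$ and $rt$, for almost all $t$ such that both points lie in the same row. Consider the map of $(\frac16,1]$ that sends $t$ to $2t$ if $t\le\frac12$, and to $t/3$ otherwise. In the variable $\log_6t$ it is the rotation by the irrational number $\log_62$, so it is ergodic. The same holds on each row after scaling. Hence our conditions hold exactly when $tu(t)$ is constant on every row, that is, when
\begin{equation}\label{eq:u}
u(t)=z_i\,\frac{6^{-i-1}}t\quad\mbox{on row } i\ge1
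\end{equation}
for some numbers $z_i$. The bounds $0\le u\le1$ are equivalent to $z\in\II^\NN$. The rows with $3\nmid i$ form a pattern, and on it we impose $u\ge\frac16$, which means $z_i=1$. The solutions so far correspond bijectively to the points $z\in\II^\NN$ with $z_i=1$ for $3\nmid i$.

\emph{Step 2: the machine.} Consider a Turing machine that works in stages. At stage $k$ it computes $\ell_k$. It writes the sign of each nonzero $\varepsilon_{ki}$ on a separate track of square $i$, having erased the earlier signs, and moves its head to the last marked square. It then \emph{sweeps} to square $1$, moving one square to the left at every step, in a state used for no other purpose. After this it idles for at least $k$ steps. During the sweep of stage $k$ the head is on square $i$ at time $c_k-i$, for some integer $c_k$, and
\begin{equation}\label{eq:gaps}
c_{k+1}-c_k\ge k.
\end{equation}
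By Proposition \ref{prop:computation} there is an interval $J\subseteq Z$ for which the two sets
\[
E^\pm=\bigcup\{J_{i,c_k-i}\,;\ \varepsilon_{ki}=\pm1\}
\]
are patterns. For each time $s$, at most one interval $J_{i,s}$ occurs in $E^+\cup E^-$. By \eqref{eq:u},
\begin{equation}\label{eq:theta}
\int_{J_{i,s}}u=6^{-i-s}\theta_sz_i,\qquad\mbox{where}\quad\theta_s=\int_J\frac{dt}{6\,\tau^s(t)}.
\end{equation}
Since $\tau^s(t)$ decreases to $\frac16$, the positive numbers $\theta_s$ increase to $|J|$.

\emph{Step 3: transport to row $0$.} The operator $T=T_{1/6}$ carries the mass of $J_{i,s}$ to $J_{i-1,s}$ for $i\ge1$, and discards the mass of row $0$. For each sign add an unknown $w^\pm$ bounded by $1$, and impose that $Tw^\pm$ vanish on $E^\pm$. By Lemma \ref{lem:operations}\textbf{(c)} we can then impose
\[
w^\pm=u\one_{E^\pm}+Tw^\pm.
\]
As $T$ is a contraction in the supremum norm, the only possible solution is
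\[
w^\pm=\sum_{n\ge0}T^n(u\one_{E^\pm}).
\]
The terms of this series have disjoint supports, since each time $s$ occurs at most once in $E^\pm$. So its sum is bounded by $1$, and the image of the sum under $T$ vanishes on $E^\pm$. Every solution from Step 1 therefore extends in exactly one way. On row $0$ the density $w^\pm$ has mass $\int_{J_{i,s}}u$ on $J_{0,s}$ whenever $J_{i,s}\subseteq E^\pm$, and it has no other mass there.

\emph{Step 4: the test.} Impose the single condition
\[
\int_{1/6}^tw^-\le\int_{1/6}^tw^+\qquad\mbox{for all } t\in\Bigl[\frac16,1\Bigr],
\]
which is of type \textbf{(S2)} for the restrictions of $w^\pm$ to row $0$. The difference of the two sides is monotone on each $J_{0,s}$ and constant between these intervals. So it suffices to test it at their right endpoints, where it collects the contributions of all times from $s$ on. By \eqref{eq:theta} the condition is equivalent to
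\begin{equation}\label{eq:test}
\sum_{i\le h}\varepsilon_{ki}\,\theta_{c_k-i}\,z_i+\sum_{l>k}6^{c_k-c_l}\sum_i\varepsilon_{li}\,\theta_{c_l-i}\,z_i\ge0\qquad\mbox{for all } k,h,
\end{equation}
where the sums over $i$ involve only the nonzero coefficients.

Suppose that $z\in K'$. The weights $\theta_{c_k-i}$ are positive and decrease as $i$ grows. By Lemma \ref{lem:normal}\textbf{(c)} and summation by parts, every sum over $i$ in \eqref{eq:test} is nonnegative, so \eqref{eq:test} holds.

Conversely, assume \eqref{eq:test}. Fix one of our forms $\ell$ and let $h$ be its largest index. Let $k$ tend to infinity through the stages with $\ell_k=\ell$. The first sum tends to $|J|\,\ell(z)$. By Lemma \ref{lem:normal}\textbf{(b)} and \eqref{eq:gaps}, the double sum is at most $8|J|\sum_{n\ge k}6^{-n}$ in absolute value, so it tends to zero. Thus $\ell(z)\ge0$, and $z\in K'$.

The solutions of the final system thus correspond bijectively to $K'$, and so to $K$. Apply Theorem \ref{thm:systems} to this system. By \eqref{eq:u}, the integral of $u$ over row $6n$ equals $6^{-6n-1}z_{6n}\log6$, so the bijection from $\CC(A,B)$ to $K$ has the form \eqref{eq:evaluation}. It is affine and continuous, and it is a homeomorphism because $\CC(A,B)$ is compact.
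\end{proof}

We now drop all computability assumptions. Compact convex sets are understood to lie in Hausdorff locally convex spaces.

\begin{theorem}\label{thm:general}
Up to affine homeomorphism, the sets $\CC(A,B)$ of coherent imprecise copulas $(A,B)$ are exactly the nonempty metrizable compact convex sets. All of them can be obtained from one fixed piecewise linear imprecise copula by prescribing the values of the copula at a fixed sequence of points.
\end{theorem}

\begin{proof}
One direction is clear. For the other, enumerate all rational inequalities as $g_j(x)\le0$, scaled so that $g_j\le1$ on $\II^\NN$. After interleaving coordinates,
\[
U=\{(x,y)\in\II^\NN\times\II^\NN\,;\ g_j(x)\le y_j\ \mbox{for all } j\}
\]
is an effective convex set. Let $(A_0,B_0)$ be the imprecise copula that Theorem \ref{thm:main} assigns to it.

Let $K$ be a nonempty metrizable compact convex set. Countably many continuous affine functions $K\to\II$ separate its points, so we may assume that $K\subseteq\II^\NN$. Any point of the cube outside $K$ is separated from $K$ in some finite-dimensional projection, and hence by a rational inequality. Put $y_j=0$ if $g_j\le0$ on $K$, and $y_j=1$ otherwise. Then $K=\{x\,;\,(x,y)\in U\}$.

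By \eqref{eq:evaluation}, fixing $y$ amounts to prescribing $C$ at a fixed sequence of points. The set $\mathcal{S}$ of copulas in $\CC(A_0,B_0)$ with the prescribed values is thus affinely homeomorphic to $K$. Its infimum $A$ and its supremum $B$ form a coherent imprecise copula. Both take the prescribed values, and $A_0\le A\le B\le B_0$. Therefore $\CC(A,B)=\mathcal{S}$.
\end{proof}

The next two examples show what Theorem \ref{thm:main} allows for bounds with finitely many linear pieces.

\begin{example}
Each of the following sets is affinely homeomorphic to $\CC(A,B)$ for some piecewise linear imprecise copula: a Euclidean ball of any finite dimension, the set of all $d$-variate copulas for any $d\ge2$, and the Poulsen simplex, whose extreme points are dense.
\end{example}

\begin{proof}
A ball with rational center and radius is cut out by its tangent hyperplanes at rational points. The $d$-variate copulas are described by their values at rational points, as in the first paragraph of the proof of Theorem \ref{thm:main}. The Poulsen simplex is the set of shift-invariant probability measures on $\{0,1\}^{\mathds{Z}}$ (see \cite{LiOlSt}), and these are described by linear equations between the probabilities of cylinders.
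\end{proof}

A copula is \emph{computable} if an algorithm approximates its value at any given rational point to any given accuracy.

\begin{example}\label{ex:noncomputable}
There is a piecewise linear imprecise copula which contains copulas, but no computable copula.
\end{example}

\begin{proof}
Take disjoint computably enumerable sets $N_0,N_1\subseteq\NN$ that no computable set separates \cite{Roge}. The conditions $x_n\le0$ for $n\in N_0$ and $x_n\ge1$ for $n\in N_1$ define a nonempty effective convex set $K$. Let $(A,B)$ be given by Theorem \ref{thm:main}. By \eqref{eq:evaluation}, a computable member of $\CC(A,B)$ would let us approximate the coordinates of a point of $K$ within $\frac14$. Comparing the approximations with $\frac12$ would separate $N_0$ from $N_1$.
\end{proof}

We conclude by returning to the definition of an imprecise copula. A \emph{first-order axiom} is a sentence built from rational constants, addition, multiplication, order and the functions $A$ and $B$, using Boolean operations and quantifiers over the reals. Examples are \textbf{(IC1)}--\textbf{(IC4)}, inequalities between finite iterates of the defect transformations of \cite{DiSaMeKl}, and the criterion of \cite[Theorem 17]{OmSt} restricted to unions of at most $n$ rectangles.

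\begin{corollary}\label{cor:axioms}
The following statements hold.
\begin{description}
\item[(a)] Let $\mathcal{P}$ be a property invariant under affine homeomorphisms which some effective convex sets have and others do not. Then no algorithm decides, given a piecewise linear imprecise copula $(A,B)$, whether $\CC(A,B)$ has $\mathcal{P}$. This applies to being nonempty, a single point, finite-dimensional, or a polytope.
\item[(b)] No finite list of first-order axioms is satisfied by exactly those piecewise linear imprecise copulas that contain a copula.
\end{description}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, an algorithm as in \textbf{(a)} would decide a nontrivial property of the set enumerated by a program. This contradicts Rice's theorem \cite{Roge}. For piecewise linear $A$ and $B$, a first-order axiom becomes a sentence about the ordered field of real numbers, and its truth is decidable by Tarski's theorem \cite{Tars}. So \textbf{(b)} follows from \textbf{(a)}.
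\end{proof}

\medskip
\begin{center}
\textsc{Conclusion}
\end{center}
\smallskip

Imprecise copulas were proposed as a manageable substitute for sets of copulas. Theorem \ref{thm:general} shows that pointwise bounds lose nothing in affine generality, even for coherent bivariate pairs. Theorem \ref{thm:main} shows that finitely many linear pieces already produce every convex set that a program can describe. In particular, the two infinite ingredients of \cite[Theorem 17]{OmSt} are unavoidable. Its inequalities cannot be replaced by finitely many first-order axioms (Corollary \ref{cor:axioms}), and the compactness argument in its proof cannot be replaced by an algorithm (Example \ref{ex:noncomputable}).

The pairs of Theorem \ref{thm:main} need not be coherent, and those of Theorem \ref{thm:general} need not be piecewise linear. We do not know which convex sets arise from pairs that have both properties.

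\end{document}
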